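# A short proof of the stratified comparison and Whitehead torsion theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waas proved that the homotopy category of finite stratified simplicial sets embeds fully faithfully in that of stratified spaces, and that a combinatorial Whitehead torsion detects its simple equivalences. We give a short proof of both statements. The first is obtained in the stronger form due to Douteau and Waas, with no finiteness hypothesis. The proof uses no subdivision, no simplicial approximation and no model structure on stratified spaces.

## 1. The theorem

### Setting

Fix a poset $P$. An object of $\mathrm{sSet}_P$ is a simplicial set over the nerve of $P$, so each vertex has a *label* in $P$. For $J=(q_0\le\dots\le q_m)$, let $\Delta^J$ be the $m$-simplex with these labels. A *chain* is a strictly increasing sequence $I=(p_0<\dots<p_n)$.

For a simplicial set $S$, the product $K\times S$ is labelled through $K$. This defines homotopies, cotensors $Y^S$, and mapping complexes $\mathrm{Map}(K,Y)=\mathrm{Hom}(K\times\Delta^\bullet,Y)$. "Homotopic" means joined by a finite zigzag of homotopies.

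A horn $\Lambda^J_k\subset\Delta^J$ is *admissible* if $q_k=q_{k-1}$ or $q_k=q_{k+1}$. The category $\mathrm{Ho}\,\mathrm{sSet}_P$ is defined by Douteau's simplicial model structure [D1, §§1, 3]. Its cofibrations are the monomorphisms, its fibrant objects are those in which admissible horns have fillers, and admissible horn inclusions are trivial cofibrations.

Let $\mathrm{Top}_P$ be the category of ($\Delta$-generated) spaces over $P$, where $P$ has the Alexandrov topology. For $x\in|K|$, let the *weight* $w_p(x)$ be the sum of the barycentric coordinates of $x$ at vertices labelled $p$. We place $x$ in the stratum $\max\{p:w_p(x)>0\}$. The strata of a simplex are then convex. The functor $|-|:\mathrm{sSet}_P\to\mathrm{Top}_P$ has a right adjoint $\mathrm{Sing}_P$.

The *homotopy link* $\mathrm{Hol}_I(T)$ is the space of stratum-preserving maps $|\Delta^I|\to T$, with the compact-open topology. Thus
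$$\mathrm{Sing}\,\mathrm{Hol}_I(T)=\mathrm{Map}(\Delta^I,\mathrm{Sing}_PT).$$
A map in $\mathrm{Top}_P$ is a *weak equivalence* if it induces a weak equivalence on $\mathrm{Hol}_I$ for every chain $I$ [D2]. Inverting these maps gives $\mathrm{Ho}\,\mathrm{Top}_P$.

Let $\mathcal H\subset\mathrm{Ho}\,\mathrm{sSet}_P$ be the full subcategory of finite objects. Let $\mathcal C$ be the category of finite objects and monomorphisms, which we call *inclusions*. An *expansion* is a finite composite of isomorphisms and pushouts of admissible horn inclusions. Let $\Sigma\subset\mathcal C$ be the class of expansions. A morphism of $\mathcal H$ is *simple* if it is a composite of expansions and their inverses.

Expansions are closed under composition and pushout. In particular, any two expansions of an object have a common further expansion.

Call two inclusions $i,i'$ with finite source $X$ and finite targets *equivalent* if $si=s'i'$ for some expansions $s,s'$. The classes $\langle i\rangle$ form a commutative monoid $\mathcal A(X)$ under union along $X$, with zero $\langle\mathrm{id}\rangle$. Pushout along $f:X\to X'$ gives a homomorphism $f_*:\mathcal A(X)\to\mathcal A(X')$, functorially in $f$. The *Whitehead group* $\mathrm{Wh}_P(X)$ is the group of invertible elements of $\mathcal A(X)$.

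### Main Theorem

**A. Comparison.** *The functors $|-|$ and $\mathrm{Sing}_P$ preserve and reflect weak equivalences, and the unit and counit are weak equivalences. Hence they induce inverse equivalences*
$$\mathrm{Ho}\,\mathrm{sSet}_P\simeq\mathrm{Ho}\,\mathrm{Top}_P .$$
*In particular, $\mathcal H\to\mathrm{Ho}\,\mathrm{Top}_P$ is fully faithful.*

**B. Torsion.**

1. *The functor $\mathcal C[\Sigma^{-1}]\to\mathcal H$ is an isomorphism, and $(\mathcal C,\Sigma)$ satisfies the Eckmann–Siebenmann axioms. The functors $\mathcal A$ and $\mathrm{Wh}_P$ descend to $\mathcal H$.*
2. *Each $\alpha:X\to Y$ in $\mathcal H$ has a torsion $\tau(\alpha)\in\mathcal A(X)$, with $\tau(i)=\langle i\rangle$ for inclusions. We have $\tau(\alpha)=\tau(\beta)$ if and only if $\beta=\gamma\alpha$ with $\gamma$ simple. In particular, $\tau(\alpha)=0$ if and only if $\alpha$ is simple.*
3. *A morphism $\alpha$ is invertible if and only if $\tau(\alpha)\in\mathrm{Wh}_P(X)$. In that case $\alpha_*\tau(\beta\alpha)=\alpha_*\tau(\alpha)+\tau(\beta)$ for every $\beta$ with source $Y$.*
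4. *Let $X=X_1\cup_{X_0}X_2$ and $Y=Y_1\cup_{Y_0}Y_2$ be pushouts of finite objects, where $X_0\to X_1$ and $Y_0\to Y_1$ are inclusions. Let $h:X\to Y$ be induced by compatible maps $h_k:X_k\to Y_k$, with $h_0$ a weak equivalence. Writing $f_k:X_k\to X$ for the canonical maps,*
$$\tau(h)=f_{1*}\tau(h_1)+f_{2*}\tau(h_2)-f_{0*}\tau(h_0).$$

Together, A and B assign a torsion in $\mathrm{Wh}_P(X)$ to each weak equivalence $|X|\to|Y|$ of finitely triangulated stratified spaces. It vanishes exactly when the map equals, in $\mathrm{Ho}\,\mathrm{Top}_P$, a zigzag of realized expansions.

### Earlier proofs

Waas [W1] proved Part B, the preservation of weak equivalences by realization, and full faithfulness on $\mathcal H$. His comparison uses spaces over $|N(P)|$, the stratified subdivision $\mathrm{sd}_P$ and its adjoint $\mathrm{Ex}_P$, a stratified simplicial approximation theorem, and the replacement of simplicial sets by complexes. His proof of B uses Moss's pairings [M] and a product theorem for strong anodyne extensions.

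Douteau [D3] showed that $|\mathrm{sd}_P(-)|$ is a Quillen equivalence. Building on this, Douteau and Waas [DW] proved Part A as stated above. They show that $K\to\mathrm{Ex}_PK$ is a strong anodyne extension, and they compare four models of the link. Their main point-set step [DW, Theorem 4.8] was reproved in [W2] by a theory of neighbourhood systems and retractions, which also covers stratified cell complexes. Henriques [H] independently studied the same homotopy theory, and Waas's dissertation [W4] develops a generalized simple homotopy theory.

### What is new

The contribution is the proof, chiefly that of Part A.

- The point-set topology is reduced to one recursion and three explicit homotopies (Proposition 1).
- The rest of Part A follows from that proposition by a bisimplicial argument and an induction over skeleta. We need neither $\mathrm{sd}_P$, $\mathrm{Ex}_P$, the homotopy theory of spaces over $|N(P)|$, nor the Quillen equivalence of [D3].
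- Part B follows the classical cylinder arguments of Whitehead, as presented in [C]. The saving here is that the only combinatorial input is the standard triangulation of a prism.

Shrinking exit simplices and rescaling barycentric coordinates are ideas from [W1, DW, W2], which build on Quinn [Q]. The functor $L_I$ below appears in [W3], in a development that takes [DW] as known.

The only stratified result we assume is the model structure needed to state the theorem. Otherwise we use standard homotopy theory, including the *diagonal lemma*: a map of bisimplicial sets that is a weak equivalence in each row, or in each column, is a weak equivalence on diagonals [GJ, IV.1].

Section 5 is a supplement which recovers the classical Whitehead group when $P$ is a point. We do not reprove the approximation and replacement theorems of [W1], which are no longer needed.

## 2. The link theorem

Fix a chain $I=(p_0<\dots<p_n)$ and give $(i,j)\in[n]\times[m]$ the label $p_i$. The nerve of the product order on this set is $U^m=\Delta^I\times\Delta^m$. The nerve of the lexicographic order is a simplex $V^m$. The cosimplicial inclusion $U^\bullet\subset V^\bullet$ gives a natural map
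$$\rho:\ L_IK:=\mathrm{Hom}(V^\bullet,K)\longrightarrow\mathrm{Hom}(U^\bullet,K)=\mathrm{Map}(\Delta^I,K).$$
Since each $V^m$ is a simplex, **$L_I$ preserves colimits and monomorphisms**. Moreover
$$L_I\Delta^J=\Delta^{J_0}\times\dots\times\Delta^{J_n},$$
where $\Delta^{J_i}$ is the possibly empty face spanned by the vertices labelled $p_i$. So $L_I$ takes finite objects to finite simplicial sets.

**Proposition 1.** *For every $K$, the composite*
$$L_IK\xrightarrow{\ \rho\ }\mathrm{Map}(\Delta^I,K)\longrightarrow\mathrm{Sing}\,\mathrm{Hol}_I|K|$$
*is a weak equivalence.*

*Proof.* A compact subset of $|K|$ lies in a finite subcomplex. So both ends are the directed unions of their values on finite subobjects, and we may assume that $K$ and $P$ are finite.

**Notation.** Replace the barycentric coordinates $\xi_i$ on $|\Delta^I|$ by $a_i=\xi_i+\dots+\xi_n$. Then
$$D:=|\Delta^I|=\{1=a_0\ge a_1\ge\dots\ge a_n\ge0\},$$
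and $a$ lies in stratum $p_k$ when $a_k$ is its last nonzero coordinate. Put $u=(1,\dots,1)\in D$.

Let $c:P\to[0,\infty)$ and $x\in|K|$ satisfy $\sum_pc_pw_p(x)>0$. Define $c\cdot x$ by multiplying each barycentric coordinate of $x$ at a vertex labelled $p$ by $c_p$, and normalizing. This commutes with label-preserving maps of simplices. Hence it is well defined and jointly continuous on its open domain. We have
$$w_p(c\cdot x)>0\iff c_pw_p(x)>0,\qquad c\cdot(c'\cdot x)=(cc')\cdot x .$$
Regard $a\in D$ as the function on $P$ with value $a_i$ at $p_i$ and value $0$ off $I$.

Call $\sigma\in\mathrm{Hol}_I|K|$ *good* if $w_{p_i}(\sigma(a))>0$ whenever $a_i>0$. Let $G$ be the subspace of good maps, and put
$$F=\{x\in|K| : w_{p_i}(x)=\tfrac1{n+1}\text{ for all }i\}.$$
We show that $|L_IK|\cong F\simeq G\simeq\mathrm{Hol}_I|K|$.

**Step 1. The inclusion $G\subset\mathrm{Hol}_I|K|$ is a weak equivalence.** Let $(\sigma_z)$ be a family in $\mathrm{Hol}_I|K|$ parametrized by a compact disc. The set
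$$Z_i=\{a\in D: w_{p_i}(\sigma_z(a))=0\text{ for some }z\}$$
is closed and misses the stratum $p_i$ of $D$. Let $\delta_i:D\to[0,1]$ be the distance to $Z_i$ in the maximum norm, with $\delta_i=1$ if $Z_i$ is empty. Define a continuous map $\lambda:D\to D$, $a\mapsto b$, by
$$b_0=1,\qquad b_{i+1}=\tfrac12\,a_{i+1}\,b_i\,\delta_i(b^{(i)}),\qquad\text{where } b^{(i)}=(b_0,\dots,b_i,0,\dots,0).$$

If $b_i>0$, then $b^{(i)}$ lies in stratum $p_i$, so $\delta_i(b^{(i)})>0$. By induction, $b_i>0$ if and only if $a_i>0$. Thus $\lambda$ preserves strata.

If $a_i>0$, then, with $b_{n+1}=0$,
$$\|b-b^{(i)}\|=b_{i+1}<\delta_i(b^{(i)}),$$
so $b\notin Z_i$. Thus every $\sigma_z\lambda$ is good.

The straight-line homotopy from the identity to $\lambda$ preserves strata, and precomposition with it keeps good maps good. So every map from a disc and its boundary to $(\mathrm{Hol}_I|K|,G)$ is homotopic, as a map of pairs, to a map into $G$. This proves Step 1.

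**Step 2. The map $\iota:F\to G$, $\iota(x)(a)=a\cdot x$, is a homotopy equivalence.** For good $\sigma$, let $c_\sigma$ be the function with value $1/w_{p_i}(\sigma(u))$ at $p_i$ and value $0$ off $I$. Put $r(\sigma)=c_\sigma\cdot\sigma(u)\in F$. Then $r\iota=\mathrm{id}$.

Let $\mathbf 1$ be the constant function $1$ on $P$. Run the following homotopies in succession, each for $0\le t\le1$:
$$\big((1-t)\mathbf 1+ta\big)\cdot\sigma(a),\qquad a\cdot\sigma\big((1-t)a+tu\big),\qquad\big((1-t)a+t\,ac_\sigma\big)\cdot\sigma(u).$$
They lead from $\sigma(a)$ to $a\cdot\sigma(a)$, then to $a\cdot\sigma(u)$, then to $a\cdot r(\sigma)$.

Suppose $a$ lies in stratum $p_k$. Since $\sigma$ is good, each displayed point has positive weight at $p_0,\dots,p_k$. In the first formula the largest label of positive weight is $p_k$, since this holds for $\sigma(a)$. In the other two, the multiplier kills all other weights. So these homotopies stay in $G$. They are continuous in $(\sigma,t,a)$, and therefore $\iota r\simeq\mathrm{id}$.

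**Step 3. Identification of the map.** For $K=\Delta^J$, define
$$j:|L_IK|\to F,\qquad(y_0,\dots,y_n)\mapsto\tfrac1{n+1}(y_0+\dots+y_n).$$
This is a bijection, natural in $\Delta^J$. As set-valued functors of $K$, both sides preserve colimits, because $F$ is a fibre of $|K|\to|N(P)|$. So $j$ extends to a continuous bijection for every $K$. For finite $K$ it is a homeomorphism, by compactness.

The map in the proposition is adjoint to $y\mapsto e(-,y)$, where $e:D\times|L_IK|\to|K|$ realizes the adjoint of $\rho$. For $K=\Delta^J$, the points $e(a,y)$ and $a\cdot j(y)$ both lie in the stratum of $a$. The straight-line homotopy between them stays in that stratum and is natural in $\Delta^J$. It therefore extends by colimits to every $K$. So $y\mapsto e(-,y)$ is homotopic to $\iota j$, which is a weak equivalence by Steps 1 and 2. ∎

## 3. Proof of Part A

We first record three facts.

**(a)** *$L_I$ takes homotopy equivalences to weak equivalences.* This follows from Proposition 1, since $\mathrm{Hol}_I|-|$ preserves homotopies.

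**(b)** *If $I$ is the chain of distinct labels of $J$, then $\Delta^J\to\Delta^I$ is a homotopy equivalence.* Choosing the first vertex with each label gives a section. The resulting self-map of $\Delta^J$ is $\le\mathrm{id}$ on vertices, which gives the homotopy.

**(c)** *Admissible horn inclusions are homotopy equivalences* (as in [D1]). Suppose $q_{k'}=q_k$ with $k'=k\pm1$. The self-map of $\Delta^J$ that moves $k'$ to $k$ has image in $\Lambda^J_k$, and it is comparable with the identity. The resulting homotopy preserves every face containing $k$, so it restricts to the horn.

**Lemma 2.** *The map $\rho:L_IY\to\mathrm{Map}(\Delta^I,Y)$ is a weak equivalence for every $Y$.*

*Proof.* Consider the square of bisimplicial sets, indexed by $(m,k)$,
$$\begin{array}{ccc}
\mathrm{Hom}(V^m,Y)&\longrightarrow&\mathrm{Hom}(V^m\times\Delta^k,Y)\\
\downarrow&&\downarrow\\
\mathrm{Hom}(U^m,Y)&\longrightarrow&\mathrm{Hom}(U^m\times\Delta^k,Y).
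\end{array}$$

For fixed $k$, the horizontal maps are $L_I$ and $\mathrm{Map}(\Delta^I,-)$ applied to the homotopy equivalence $Y\to Y^{\Delta^k}$. Both are weak equivalences, the first by (a).

For fixed $m$, the right-hand map is $\mathrm{Map}(V^m,Y)\to\mathrm{Map}(U^m,Y)$. It is a homotopy equivalence, because $U^m$ and $V^m$ project compatibly to $\Delta^I$ by homotopy equivalences.

On diagonals, three sides of the square are therefore weak equivalences. The fourth side is $\rho$. ∎

Let $X\to RX$ be the functorial fibrant replacement obtained by attaching a filler to every admissible horn, and repeating this countably many times.

**Lemma 3.** *A map $f:X\to Y$ is a weak equivalence if and only if every $L_If$ is one.*

*Proof.* By (a) and (c), $L_I$ takes admissible horn inclusions to trivial cofibrations. Since it preserves colimits, $L_IX\to L_IRX$ is a trivial cofibration. We may therefore assume that $X$ and $Y$ are fibrant.

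If $f$ is a weak equivalence, it is then a homotopy equivalence, and (a) applies.

Conversely, suppose every $L_If$ is a weak equivalence. Consider the objects $A$ for which $\mathrm{Map}(A,f)$ is a weak equivalence. They include each $\Delta^I$ by Lemma 2, and hence each $\Delta^J$ by (b).

The functors $\mathrm{Map}(-,X)$ and $\mathrm{Map}(-,Y)$ take colimits to limits, and monomorphisms to fibrations of Kan complexes. So these objects are closed under coproducts, pushouts along monomorphisms, and unions of increasing sequences. By induction over skeleta they include every $A$. Taking $\pi_0$ and applying Yoneda's lemma shows that $f$ is a homotopy equivalence. ∎

**Proof of Part A.** By Proposition 1 and Lemma 3, realization preserves and reflects weak equivalences. Lemma 2 gives a natural weak equivalence $L_I\mathrm{Sing}_PT\to\mathrm{Sing}\,\mathrm{Hol}_IT$. So by Lemma 3, $\mathrm{Sing}_P$ also preserves and reflects them.

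For the unit $\eta:K\to\mathrm{Sing}_P|K|$, consider
$$L_IK\xrightarrow{L_I\eta}L_I\mathrm{Sing}_P|K|\xrightarrow{\ \rho\ }\mathrm{Sing}\,\mathrm{Hol}_I|K|.$$
The composite is a weak equivalence by Proposition 1, and the second map is one by Lemma 2. By Lemma 3, $\eta$ is a weak equivalence. A triangle identity now shows that $\mathrm{Sing}_P$ of the counit is a weak equivalence. Hence so is the counit. ∎

**Corollary** ([W1, DW]). *If $\mathrm{Sing}_PT$ is fibrant, then morphisms $|K|\to T$ in $\mathrm{Ho}\,\mathrm{Top}_P$ are exactly the stratum-preserving homotopy classes of maps.*

Indeed, both sets are identified with the homotopy classes of maps $K\to\mathrm{Sing}_PT$.

## 4. Proof of Part B

In this section all objects are finite, apart from those built using $R$. We write $[f]$ for the image of $f$ in the homotopy category.

**Lemma 4.** *For an inclusion $A\subset B$ and $\epsilon\in\{0,1\}$, the inclusion*
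$$B\times\{\epsilon\}\cup A\times\Delta^1\subset B\times\Delta^1$$
*is an expansion. Consequently, if $H:A\times\Delta^1\to Y$ is a homotopy from $f$ to $g$, then $Y\cup_H(B\times\Delta^1)$ is an expansion of both $Y\cup_fB$ and $Y\cup_gB$.*

*Proof.* This is the usual prism argument; compare [D1, Lemma 1.17]. Attaching one simplex at a time, we reduce to $\partial\Delta^J\subset\Delta^J$. The top simplices of the prism are
$$\sigma_j=\big((0,0),\dots,(j,0),(j,1),\dots,(m,1)\big),\qquad0\le j\le m.$$
For $\epsilon=1$, attach them in increasing order. When $\sigma_j$ is attached, its only missing proper face is the one opposite $(j,1)$. For $\epsilon=0$, use decreasing order and the face opposite $(j,0)$. These horns are admissible, since $(j,0)$ and $(j,1)$ have the same label. The second statement follows by pushout. ∎

For $f:X\to Y$, let $M_f=(X\times\Delta^1)\cup_{X\times\{1\}}Y$. Write $i_f:X\to M_f$ for the inclusion at $0$, and $s_f:Y\to M_f$ for the inclusion of $Y$. Then $s_f$ is an expansion, and $i_f$ is homotopic to $s_ff$.

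Apply Lemma 4 to $X\times\partial\Delta^1\subset X\times\Delta^1$ and the maps $\mathrm{id}\sqcup f$ and $\mathrm{id}\sqcup g$ into $X\sqcup Y$. This gives:

> (†) A homotopy from $f$ to $g$ yields a common expansion of $M_f$ and $M_g$ under $X\sqcup Y$.

**Lemma 5.** *Every morphism of $\mathcal H$ has the form $[s]^{-1}[i]$, with $s$ an expansion and $i$ an inclusion. If $[f]=[g]$, then $sf$ and $sg$ are homotopic for some expansion $s$.*

*Proof.* Call a set of fillers in $RY$ *closed* if each member is attached along $Y$ and members of the set from earlier stages. By induction on the stage, every filler belongs to a finite closed set. Unions of closed sets are closed, and attaching a finite closed set is an expansion of $Y$. So $RY$ is a directed union of expansions of $Y$.

Morphisms $X\to Y$ in $\mathcal H$ are homotopy classes of maps $X\to RY$. Each such map, and each finite zigzag of homotopies, lands in an expansion of $Y$. This proves the second statement and gives the form $[s]^{-1}[f]$. Finally, $[s]^{-1}[f]=[s_fs]^{-1}[i_f]$. ∎

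**Lemma 6.** *Let $Q:\mathcal C\to\mathcal C[\Sigma^{-1}]$ be the localization. If inclusions $i,j:X\to Y$ satisfy $[i]=[j]$, then $\langle i\rangle=\langle j\rangle$ and $Qi=Qj$.*

*Proof.* By Lemma 5 we may assume that $i$ and $j$ are homotopic. By (†), both $\langle i_f\rangle$ and $Q(s_f)^{-1}Q(i_f)$ depend only on the homotopy class of a map $f$. It suffices to show that they equal $\langle f\rangle$ and $Qf$ when $f$ is an inclusion.

For the first, $Y\times\Delta^1$ is an expansion of both $M_f$ and $Y\times\{0\}$, and the two embeddings of $X$ agree.

For the second, $X\times\Delta^1\to M_f$ is an inclusion. So it suffices to show that the end inclusions $e_0,e_1:X\to X\times\Delta^1$ satisfy $Qe_0=Qe_1$. Let
$$k_1,k_2,k_3:X\times\Delta^1\to X\times\Delta^1\times\Delta^1$$
be induced by $t\mapsto(t,0)$, $(t,t)$ and $(1,t)$ respectively. Then
$$k_1e_0=k_2e_0,\qquad k_2e_1=k_3e_1,\qquad k_1e_1=k_3e_0 .$$
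The maps $e_0,e_1,k_1$ are expansions. So the first two equations give $Qk_1=Qk_2=Qk_3$, and the third gives $Qe_1=Qe_0$. ∎

**The localization and the axioms.** The functor $\mathcal C[\Sigma^{-1}]\to\mathcal H$ is the identity on objects, and it is full by Lemma 5. By taking pushouts, any two parallel morphisms of $\mathcal C[\Sigma^{-1}]$ can be written as $Q(s)^{-1}Q(i)$ and $Q(s)^{-1}Q(j)$ with the same $s$. So the functor is faithful by Lemma 6.

The Eckmann–Siebenmann axioms, as formulated in [W1, §2.1], require the following.

- $\Sigma$ contains the isomorphisms and is closed under composition.
- Pushouts in $\mathrm{sSet}_P$ preserve inclusions and expansions.
- $Qi=Qj$ implies $si=tj$ for some $s,t\in\Sigma$.

The first two are immediate, and the third follows from Lemma 6.

**Proof of B(2).** Define $\tau([s]^{-1}[i])=\langle i\rangle$. This is well defined, by passing to a common denominator and applying Lemma 6. The definition gives $\tau([s]^{-1}\alpha)=\tau(\alpha)$ for every expansion $s$. Hence $\tau(\gamma\alpha)=\tau(\alpha)$ for every simple $\gamma$. Conversely, $si=s'i'$ gives $[i']=[s']^{-1}[s][i]$. So morphisms with equal torsion differ by a simple morphism.

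**Functoriality.** Let $i:X\to X'$ and $j:X'\to Y$ be inclusions, with $i$ a weak equivalence. There are two inclusions of $X'$ in $X'\cup_XY$. The first represents $i_*\langle ji\rangle$. The second, through $j$, represents $i_*\langle i\rangle+\langle j\rangle$. They agree on $X$, so they are equal in $\mathcal H$. Lemma 6 gives
$$i_*\langle ji\rangle=i_*\langle i\rangle+\langle j\rangle.\tag{$*$}$$

For an expansion $s:X\to X'$, the map $\langle j\rangle\mapsto\langle js\rangle$ is a right inverse of $s_*$, by $(*)$. It is also a left inverse, because $Y\to X'\cup_XY$ is an expansion for every $Y\supset X$. Thus $\mathcal A$ inverts $\Sigma$ and descends to $\mathcal C[\Sigma^{-1}]=\mathcal H$.

For an arbitrary map $f$, Lemma 4 gives $(i_f)_*=(s_f)_*f_*$. So $[f]$ acts by $f_*$. This completes B(1).

**Proof of B(3).** Let $\alpha=[s]^{-1}[i]$ be invertible. By B(2), formula $(*)$ remains true when $\langle j\rangle$ and $\langle ji\rangle$ are replaced by $\tau(\beta')$ and $\tau(\beta'[i])$, for any morphism $\beta'$. Applying it to $i$ and then to $s$, with $\beta'=\beta[s]^{-1}$, gives
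$$i_*\tau(\beta\alpha)=i_*\tau(\alpha)+\tau(\beta[s]^{-1})=i_*\tau(\alpha)+s_*\tau(\beta).$$
Apply $s_*^{-1}$ to obtain the composition formula. Taking $\beta=\alpha^{-1}$ shows that $\tau(\alpha)$ is invertible.

Conversely, suppose $\langle i\rangle+\langle j\rangle=0$ for $i:X\to Y$ and $j:X\to Z$. Then $X\to W:=Y\cup_XZ$ is a trivial cofibration, so $X\to RX$ extends over $W$. Restricting the extension to $Z$ gives the last map in
$$X\to Y\to W\to Y\cup_XRX .$$
Both composites of two consecutive maps are weak equivalences. So $Y\to W$ has a left and a right inverse in the homotopy category, and $[i]$ is invertible.

**Proof of B(4).** We first show that, for an inclusion $i:A\to B$ and any map $g:A\to C$,
$$\tau(A\to B\cup_AC)=\tau(i)+\tau(g).\tag{$**$}$$
The right side is the torsion of $A\to B\cup_AM_g$. By Lemma 4, both $B\cup_AM_g$ and $B\cup_AC$ expand to $(B\times\Delta^1)\cup_{A\times\{1\}}C$. The two resulting maps from $A$ are homotopic, which proves $(**)$.

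Now put $N_k=X\cup_{X_k}M_{h_k}$. The inclusion $\nu_k:X\to N_k$ has torsion $f_{k*}\tau(h_k)$. In particular, $\nu_0$ is a weak equivalence by B(3). Moreover $M_h=N_1\cup_{N_0}N_2$, and $N_0\to N_1$ is an inclusion.

For $k=1,2$, put $t_k=\nu_{0*}^{-1}\tau(N_0\to N_k)$. The composition formula and $(**)$ give
$$\tau(\nu_k)=\tau(\nu_0)+t_k,\qquad\tau(h)=\tau(\nu_0)+t_1+t_2.$$
Since $\tau(\nu_0)$ is invertible, B(4) follows. This completes the proof of the Main Theorem. ∎

*Remark.* In [W1] the composition formula is stated without assuming that $\alpha$ is invertible. Some hypothesis is needed. For $\emptyset\to\partial\Delta^1\to\Delta^1$, the left side is represented by an inclusion that is injective on $\pi_0$, and the right side is not.

## 5. Supplement: one stratum

We use the geometric definition of the classical group $\mathrm{Wh}(|X|)$ [C, §6]. Its elements are finite CW pairs $(W,|X|)$ in which $|X|$ is a deformation retract, modulo cellular expansions and collapses relative to $|X|$.

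**Proposition 7** ([W1]). *If $P$ is a point, realization induces a natural isomorphism $\mathrm{Wh}_P(X)\to\mathrm{Wh}(|X|)$. It carries $\tau$ to the classical torsion, taken in the source.*

*Proof.* Realization preserves pushouts and expansions. So it gives a natural homomorphism, and this respects torsion by Lemma 5. Every finite CW complex is simple-homotopy equivalent to a finite simplicial complex [C, 7.2]. Together with Part A, this gives surjectivity.

For injectivity we use the familiar device of simple structures. A *model* of a finite CW complex $W$ is a weak equivalence $\mu:Y\to\mathrm{Sing}\,W$ with $Y$ finite. Two models are *equivalent* if $[\mu']^{-1}[\mu]$ is simple.

*Attaching a cell.* Let $W'=W\cup e$ have characteristic map $\varphi:(|\Delta^n|,|\partial\Delta^n|)\to(W',W)$. The small object argument factors $\mu$ through a trivial fibration $E\to\mathrm{Sing}\,W$. As in Lemma 5, $E$ is a directed union of expansions of $Y$. After expanding $Y$, we can therefore lift $\varphi|_{\partial\Delta^n}$ to a map $a:\partial\Delta^n\to Y$. By the gluing lemma, $Y\cup_a\Delta^n$ is a model of $W'$.

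We claim that its class depends only on the class of $\mu$ and the orientation that $\varphi$ gives $e$. Let $(\mu',\varphi',a')$ be a second choice.

First, $\varphi$ and $\varphi'$ are homotopic as maps of pairs. To see this, choose $x\in e$. Since $W$ is a deformation retract of $W'\setminus x$, we may work in $(W',W'\setminus x)$. There both maps shrink into $(e,e\setminus x)\cong(\mathbb R^n,\mathbb R^n\setminus0)$, where they have the same degree.

Next, lift $\mu$ to $v:Y\to E'$. Lift the boundary of the homotopy just found to a homotopy $H$ in $E'$ from $va$ to $a'$. After expanding $Y'$, both $v$ and $H$ land in $Y'$, and $v$ is simple. In the zigzag
$$Y\cup_a\Delta^n\to Y'\cup_{va}\Delta^n\to Y'\cup_H(\Delta^n\times\Delta^1)\leftarrow Y'\cup_{a'}\Delta^n$$
over $\mathrm{Sing}\,W'$, the first map is simple by B(4). The other two are expansions by Lemma 4. This proves the claim.

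*An invariant.* Let $(W,|X|)$ be a finite CW pair whose relative cells are oriented. Start with the unit $X\to\mathrm{Sing}|X|$ and attach the cells one at a time, through subcomplexes. This gives a model $Y\supset X$ of $W$. Put $\kappa(W)=\langle X\to Y\rangle$.

By the claim and B(2), $\kappa(W)$ is independent of the characteristic maps and lifts. It is also independent of the order of the cells. Indeed, any two orders differ by swaps of adjacent cells that are both attached to the preceding subcomplex, and we may lift both attaching maps at once. For $W=|Y|$ with the simplicial orientations, we can take $Y$ itself as the model.

Finally, an elementary cellular expansion attaches $|\Delta^n|$ along a horn $|\Lambda^n_k|$. By choosing $k\in\{0,1\}$ and, for $n\ge2$, a reflection, we can match any given orientations of its two cells. Attach these cells last, after lifting the horn. The model then changes by an expansion, so $\kappa$ is unchanged.

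Suppose now that $(|Y|,|X|)$ deforms to $(|X|,|X|)$. Carry orientations along the deformation, orienting new cells arbitrarily. Then $\langle X\to Y\rangle=\kappa(|Y|)=\kappa(|X|)=0$. ∎
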